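\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\X}{{\bf X}}
\newcommand{\B}{{\bf B}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Sh}{{\mathcal S}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\proof}{\noindent{\sc Proof.\ \ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{stat}{Statement}
\newtheorem{thm}[stat]{Theorem}
\newtheorem{prop}[stat]{Proposition}
\newtheorem{cor}[stat]{Corollary}
\newtheorem{lemma}[stat]{Lemma}
\newtheorem{remark}[stat]{Remark}

\begin{document}
\title{Invariant measures for attractive particle systems on strips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider attractive conservative systems on a strip, with product equilibria and a jump kernel of finite first moment. We show that an extremal invariant measure is either a homogeneous product measure, or is empty at one end and full at the other. There is thus no stationary shock with an intermediate density, which answers questions of Bramson \& Liggett (2005) and of Amir {\em et al.} (2021). For finite range kernels we obtain all invariant measures of exclusion processes on cylinders, and of misanthrope processes under the product conditions of Cocozza-Thivent.
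\end{abstract}

\section{Introduction}

This note concerns the invariant measures of particle systems which are infinite in one direction only, but can hold several particles in each cross-section.

For the exclusion process on $\IZ$, the nearest neighbour case was settled in \cite{lig76}. For kernels with a finite mean, it was shown in \cite{blm} that an extremal invariant measure which is not Bernoulli has density $0$ at one end and $1$ at the other. Such measures were constructed in \cite{fls,bm,blm}. The argument of \cite{blm} gives a difference of at least one between the densities at the two ends, which suffices when densities lie in $[0,1]$. With two particles per cross-section it leaves room for, say, a stationary shock from density $1/2$ to density $3/2$.

Bramson and Liggett \cite{bl} asked whether, for exclusion on a cylinder, every nonhomogeneous extremal invariant measure goes from empty to full. The closest work to ours is that of Amir, Bahadoran, Busani and Saada \cite{abbs}. For two-lane exclusion they proved that these measures are shocks of amplitude one or two, and obtained a complete list for certain parameters. When both lane changes are allowed, they asked whether a shock of amplitude one can exist, and conjectured that shocks of amplitude two exist under a condition which includes positive drifts on both lanes. They also pointed out that the classification is open for the misanthrope process. We treat these models together.

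Let $W$ be a finite set of lanes and $V=\IZ\times W$. The column of a site $x\in V$ is denoted by $\bar x\in\IZ$. The process lives on $\X=\{0,\cdots,K\}^V$ and has generator
\begin{equation}\label{gen}
Lf(\eta)=\sum_{x,y\in V}p(x,y)\,b(\eta(x),\eta(y))\,[f(\eta^{x,y})-f(\eta)].
\end{equation}
Here $\eta^{x,y}=\eta-\delta_x+\delta_y$ if $\eta(x)>0$ and $\eta(y)<K$, and $\eta^{x,y}=\eta$ otherwise. Let $\tau$ be the shift of $V$ by one column to the right, and $(\tau\eta)(x)=\eta(\tau x)$. Thus $\tau^z\mu$ is the measure $\mu$ seen from column $z$. The rates satisfy $p(\tau x,\tau y)=p(x,y)\ge0$, $p(x,x)=0$ and, after a change of time, $0\le b\le1$. We write $x\to y$ if a path of steps with positive $p$ leads from $x$ to $y$. Our assumptions are:
\begin{description}
\item[\it (A1)] $x\to y$ whenever $\bar x\le\bar y$ (irreducibility, totally asymmetric kernels being allowed);
\item[\it (A2)] $m_1=\sum_{x:\bar x=0}\sum_y|\bar y|\,p(x,y)<\infty$;
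\item[\it (A3)] $b(0,.)=b(.,K)=0$ and $b(1,K-1)>0$;
\item[\it (A4)] $b(i,j)$ is nondecreasing in $i$ and nonincreasing in $j$;
\item[\it (A5)] there are positive numbers $a(0),\cdots,a(K)$ with
\begin{equation}\label{coc}
a(i+1)a(j)\,b(i+1,j)=a(i)a(j+1)\,b(j+1,i),\qquad 0\le i,j<K,
\end{equation}
and positive numbers $w(x)$, depending only on the lane of $x$, such that the product measures $\nu_\lambda$ with $\nu_\lambda(\eta(x)=i)$ proportional to $a(i)(\lambda w(x))^i$ are invariant for $0<\lambda<\infty$.
\end{description}
Let $\nu_0$ and $\nu_\infty$ be the point masses on the empty and full configurations, and put $M=K|W|$. The mean number $\rho(\lambda)$ of particles per column under $\nu_\lambda$ increases continuously from $0$ to $M$. We have three families of examples in mind.
\begin{description}
\item[\it (E1)] Misanthrope processes on $\IZ$ whose kernel satisfies {\em (A1)}, {\em (A2)}, under the conditions of \cite{coc} for product equilibria. These are \eqref{coc} and $b(i,j)-b(j,i)=b(i,0)-b(j,0)$. An example is $b(i,j)=i(K-j)/K^2$.
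\item[\it (E2)] Exclusion processes on a cylinder: $K=1$, $W$ is a finite abelian group, and $p$ is any irreducible random walk kernel on $\IZ\times W$ with a first moment.
\item[\it (E3)] The two-lane exclusion process of \cite{abbs}. On lane $i\in\{0,1\}$ particles make nearest neighbour jumps with drift $v_i$, and they enter lane $i$ from the other lane at rate $w_i>0$. Here $w(x)=w_i$ on lane $i$, and {\em (A1)} holds up to a reflection.
\end{description}

We denote by $\I$ the invariant probability measures, by $\I_e$ the extremal ones, and by $\Sh$ the shift invariant probability measures. Every element of $\I$ is a mixture of elements of $\I_e$, and distinct elements of $\I_e$ are mutually singular. We call $\mu\in\I$ an {\em increasing profile measure} if $\tau^z\mu$ tends to $\nu_0$ as $z\to-\infty$ and to $\nu_\infty$ as $z\to+\infty$. Exchanging the two limits defines a {\em decreasing} profile measure.

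All processes are built from one Harris system. Each ordered pair $(x,y)$ carries Poisson marks of rate $p(x,y)$, each mark has a label $u$ uniform on $(0,1]$, and the jump takes place if $u\le b(\eta(x),\eta(y))$. By {\em (A4)} each mark acts as an order preserving map. This defines the basic coupling. The single and coupled processes are Feller, so limit points of time averages of their laws are invariant (see \cite{lig}).

Our first step uses the mechanism behind the macroscopic stability of \cite{bm}, and treats long jumps in a similar spirit to Mountford, Ravishankar and Saada \cite{mrs}. Opposite discrepancies within a fixed window have a definite chance to coalesce, while long jumps need only be counted, and a first moment is enough for that. It will show that an extremal measure and its translate differ by finitely many particles. The new step is to prove that, unless both ends are empty or full, these particles can be sent arbitrarily far away at a bounded cost in probability.

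\begin{remark}
A shock started from a product measure is expected to wander, as it does for nearest neighbour exclusion \cite{ff}. This does not decide our question. An invariant measure might correlate its two halves, so that the fluctuations reaching the shock from the left and from the right cancel.
\end{remark}

The results are stated in Section \ref{results}. Section \ref{discr} compares an extremal measure with its translate, and Section \ref{reserv} proves the main theorem. Profile measures are counted and constructed in Section \ref{profile}. Two lemmas are left to Section \ref{remaining}.

\section{The results}\label{results}

Assumptions {\em (A1)--(A5)} are in force throughout.

\begin{thm}\label{main}
Every extremal invariant measure is either a profile measure or one of the $\nu_\lambda$, $\lambda\in[0,\infty]$.
\end{thm}

The theorem requires neither convexity nor nondegeneracy of the flux. The flux enters when we ask which profile measures occur. Let
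\[
J(\eta)=\sum_{\bar x\le0<\bar y}\big[p(x,y)b(\eta(x),\eta(y))-p(y,x)b(\eta(y),\eta(x))\big],
\qquad G(\rho(\lambda))=\nu_\lambda(J).
\]
For $k\in\IZ$, let $\B_k$ be the countable set of configurations with
\[
\sum_{\bar x\le0}\eta(x)-\sum_{\bar x>0}(K-\eta(x))=k,
\]
both sums being finite. Then $\tau\B_k=\B_{k+M}$. An invariant probability measure on $\bigcup_k\B_k$, or on its mirror image, is a {\em blocking measure}.

\begin{thm}\label{list}
(i) If $G$ vanishes somewhere in $(0,M)$, then $\I_e=\{\nu_\lambda:\lambda\in[0,\infty]\}$.

(ii) If $G>0$ on $(0,M)$, all profile measures are increasing, and there are at most $M$ extremal ones up to translation.

(iii) Suppose that $p$ has finite range and that $G(\rho)\ge c\rho(M-\rho)$ for some $c>0$. Then each $\B_k$ carries exactly one invariant probability measure $\beta_k$, and
\begin{equation}\label{full}
\I_e=\{\nu_\lambda:\lambda\in[0,\infty]\}\cup\{\beta_k:k\in\IZ\}.
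\end{equation}
The mirror statements hold for negative $G$.
\end{thm}

For $M=1$ these statements go back to \cite{lig,blm,bm}. Blocking measures derived from explicit product measures are given in \cite{bb,abbs}.

In {\em (E1)} and {\em (E2)} we have $G(\rho(\lambda))=m\,\nu_\lambda[b(\eta(x),\eta(y))]$ for any $x\ne y$, where $m=\sum_{\bar x=0}\sum_y\bar y\,p(x,y)$. In {\em (E3)} the flux is $v_0\rho_0(1-\rho_0)+v_1\rho_1(1-\rho_1)$, where $\rho_i$ is the density on lane $i$. The ratio of $\rho_1(1-\rho_1)$ to $\rho_0(1-\rho_0)$ moves monotonically from $w_1/w_0$ to $w_0/w_1$. This gives

\begin{cor}
(a) In {\em (E1)} and {\em (E2)}, if $m=0$ then all invariant measures are mixtures of the $\nu_\lambda$. If $m\ne0$ and $p$ has finite range, then \eqref{full} or its mirror image holds.

(b) In {\em (E3)} there is never an invariant shock of amplitude one. Put $A=w_0v_0+w_1v_1$ and $A'=w_1v_0+w_0v_1$. If $AA'>0$, then \eqref{full} or its mirror image holds. If $AA'<0$ or $A=A'=0$, then all invariant measures are mixtures of the $\nu_\lambda$.
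\end{cor}

We do not decide whether profile measures exist when (ii) applies but (iii) does not. Models without product equilibria, such as asymmetric $K$-exclusion, are outside our method.

Let us outline the proof of Theorem \ref{main}. Given an invariant shock $\mu$, we consider a large box in contact with reservoirs at the two asymptotic densities of $\mu$. The stationary law $\pi$ of this open system need not resemble $\mu$, since its shock may lie anywhere in the box. However, the jump rates under $\mu$ and $\pi$ are almost the same, and therefore so are the time reversed rates. This means that moving a particle changes $\mu$ and $\pi$ by almost the same factor. Now the adjoint dynamics is attractive, and this implies that adding a particle anywhere costs at most a constant factor under $\pi$. So the extra particles which distinguish $\mu$ from its translate can be hidden far away at bounded cost, and the two measures cannot be singular.

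\section{Discrepancies}\label{discr}

For a coupled pair $(\eta,\xi)$ let $d(x)=|\eta(x)-\xi(x)|$ be the number of discrepancies at $x$. If a mark $(x,y)$ moves $\eta$ but not $\xi$, then $\eta(x)>\xi(x)$ or $\eta(y)<\xi(y)$ by {\em (A4)}. If both inequalities hold, then $d(x)$ and $d(y)$ both decrease by one, which we call a coalescence. Otherwise one discrepancy moves between $x$ and $y$. The same holds with $\eta$ and $\xi$ exchanged. Let $c_{x,y}(\eta,\xi)$ be the rate of coalescence due to marks $(x,y)$.

We will use extremality as follows. Let $\bar\mu$ be an invariant coupling of two elements of $\I_e$, and let $A$ be a set of positive measure which the coupled process cannot leave. Then $\bar\mu(.\,|A)$ is invariant. Its marginals are bounded by multiples of those of $\bar\mu$, so they are equal to them.

The first lemma is the stationary form of the coalescence estimate of \cite{bm} and \cite[Section 3]{mrs}; see also \cite{lig76}.

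\begin{lemma}\label{order}
Let $\bar\mu$ be invariant for the coupled process, with $\bar\mu(c_{x,y})=0$ for all $x,y$. Then $\bar\mu(\eta\le\xi\mbox{ or }\xi\le\eta)=1$.
\end{lemma}

\proof
Given two sites, take by {\em (A1)} a self-avoiding path $x_0,\cdots,x_r$ from one to the other. A sweep is a sequence of marks $(x_0,x_1),\cdots,(x_{r-1},x_r)$ with labels at most $b(1,K-1)$. Such marks cause a jump whenever one is possible. With positive probability, the marks touching the path during $[0,1]$ form exactly $Kr(r+1)$ successive sweeps.

A sweep increases $\sum_i i\,\eta(x_i)$ unless the particles on the path are packed towards $x_r$. So both configurations end up packed, and hence ordered along the path. If $\eta-\xi$ had opposite signs at $x_0$ and $x_r$ initially, then $\sum_i d(x_i)$ has strictly decreased. The expected number of coalescences on the path is zero, so such initial pairs have measure zero.
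\qed

Put $R_n(\eta)=n^{-1}\sum_{1\le\bar x\le n}\eta(x)$. Marks cross the line between two adjacent columns at rate $m_1$. Hence, as in \cite[Section 4]{mrs},
\begin{equation}\label{cons}
\Exp|R_n(\eta_t)-R_n(\eta_0)|\le 2m_1t/n.
\end{equation}
Under a shift invariant law, $R_n$ converges in $L^1$ to a limit $R$, which is conserved by \eqref{cons}.

\begin{lemma}\label{merge}
Let $\theta,\theta'\in\I\cap\Sh$. Start the coupled process from a shift invariant coupling of them under which $R(\eta)=R(\xi)$ a.s. Then $D(t)=\Exp\sum_{\bar x=0}d_t(x)$ tends to $0$. In particular $\theta=\theta'$.
\end{lemma}

\proof
By shift invariance, $D'(t)=-2\sum_{\bar x=0}\sum_y\Exp\,c_{x,y}$. So $D$ is nonincreasing, and Lemma \ref{order} applies to any limit point $\bar\mu$ of the time averages. For ordered pairs, $|R_n(\eta)-R_n(\xi)|=R_n(d)$. Since $R(\eta_t)=R(\xi_t)$ a.s.,
\[
D(\infty)=\bar\mu|R_n(\eta)-R_n(\xi)|\le\sup_t\Exp|R_n(\eta_t)-R_n(\xi_t)|
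\le\theta|R_n-R|+\theta'|R_n-R|.
\]
Let $n\to\infty$.
\qed

The comparison with a translate is due to \cite{blm}, and was developed for two lanes in \cite{abbs}.

\begin{prop}\label{shock}
Let $\mu\in\I_e$. Then $\mu$ and $\tau\mu$ are stochastically ordered, and there are $\lambda_\pm\in[0,\infty]$ such that $\tau^z\mu\to\nu_{\lambda_\pm}$ as $z\to\pm\infty$. In any ordered coupling of $\mu$ and $\tau\mu$, the expected number of discrepancies is $|\rho(\lambda_+)-\rho(\lambda_-)|$. Moreover $\nu_{\lambda_-}(J)=\nu_{\lambda_+}(J)$.
\end{prop}

\proof
Start from $(\eta,\tau\eta)$ with $\eta$ of law $\mu$. Set
\[
\phi_n(x)=e^{-|\bar x|/n},\qquad F_n(t)=\sum_x\phi_n(x)\Exp\,d_t(x),\qquad
C_n(t)=\sum_{x,y}\phi_n(x)\Exp\,c_{x,y}(\eta_t,\xi_t).
\]
A discrepancy moves from $x$ to $y$ at rate at most $p(x,y)+p(y,x)$. We separate short and long jumps. If $|\bar y-\bar x|\le n$, then $\phi_n(y)-\phi_n(x)\le2\phi_n(x)|\bar y-\bar x|/n$. The other jumps contribute to $F_n'$ at most
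\[
\epsilon_n=\sum_y\phi_n(y)\sum_{x:|\bar x-\bar y|>n}(p(x,y)+p(y,x)),
\]
which tends to $0$ by {\em (A2)}. Hence $F_n'\le-C_n+4m_1F_n/n+\epsilon_n$, and for every $s\ge0$
\begin{equation}\label{count}
\frac1n\int_s^{s+n}C_n(t)\,dt\le e^{4m_1}\Big(\frac{F_n(s)}n+\epsilon_n\Big).
\end{equation}
Along a subsequence, the time averages over $[0,n]$ of the coupled law converge to an invariant coupling $\bar\mu$ of $\mu$ and $\tau\mu$, and $(2n)^{-1}\sum_ze^{-|z|/n}\tau^z\mu$ converges to some $\theta\in\I\cap\Sh$. By the Feller property $F_n(s)/n\to2D(s)$, where $D$ refers to the process started from $(\eta,\tau\eta)$ with $\eta$ of law $\theta$. So \eqref{count} gives $\bar\mu(c_{x,y})\le2e^{4m_1}D(s)$. Letting $s\to\infty$ and using Lemmas \ref{merge} and \ref{order}, we see that $\bar\mu$ is carried by ordered pairs. Conditioning on $\{\eta\le\xi\}$ or on $\{\xi\le\eta\}$ proves the first claim.

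The sequence $\tau^z\mu$ is therefore monotone, with limits $\theta_\pm\in\I\cap\Sh$. In an ordered coupling of $\mu$ and $\theta_+$ we have $\Exp|R_n(\eta)-R_n(\xi)|\to0$. Thus $R_n$ converges in $L^1(\mu)$, and its limit has the law of $R$ under $\theta_+$. This limit is conserved by \eqref{cons}, so by extremality it is a constant $\rho(\lambda_+)$. Lemma \ref{merge}, applied to the product coupling, gives $\theta_+=\nu_{\lambda_+}$. The left end is treated in the same way.

The expected number of discrepancies is a telescoping sum of column densities. Finally, $J$ is continuous and $(\tau^z\mu)(J)$ does not depend on $z$, by invariance.
\qed

\section{Reservoirs}\label{reserv}

We first note how a long move is decomposed. Let $x=x_0,\cdots,x_r=y$ be a self-avoiding path and suppose that $\eta^{x,y}\ne\eta$. Then $\eta^{x,y}$ is obtained by performing each jump $(x_i,x_{i+1})$ once, in a suitable order. Indeed, if $\eta(x_1)<K$ we perform the first jump and continue by induction. Otherwise we first move a particle from $x_1$ to $y$ by induction, and perform the first jump last.

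Let $\Lambda_n=\{x:|\bar x|\le n\}$ and $\X_n=\{0,\cdots,K\}^{\Lambda_n}$, and let $\F_n$ be generated by the sites of $\Lambda_n$. Functions on $\X_n$ are also regarded as functions on $\X$. Fix $\kappa_-,\kappa_+\in(0,\infty)$, a set $B\subset\Lambda_n$ and $\gamma\ge0$. Put $\kappa=\min(\kappa_-,\kappa_+)$. For $y\notin\Lambda_n$, let $\kappa(y)=\kappa_\pm$ according to the sign of $\bar y$. The {\em open system} is the chain on $\X_n$ with the following transitions from a state $\sigma$.

\medskip
[a] Jumps inside $\Lambda_n$ occur at the rates in \eqref{gen}.

[b] For each $x\in\Lambda_n$ and $y\notin\Lambda_n$, a particle is removed from $x$ at rate $p(x,y)\,\nu_{\kappa(y)}[b(\sigma(x),\eta(y))]$, and one is added at $x$ at rate $p(y,x)\,\nu_{\kappa(y)}[b(\eta(y),\sigma(x))]$.

[c] At rate $\gamma$ the configuration on $B$ is replaced by an independent sample from $\nu_\kappa$.

\medskip\noindent
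By {\em (A1)} particles can be led in or out one at a time, so the chain is irreducible. Let $\pi$ be its stationary law. If $\kappa_-=\kappa_+$, then $\pi$ is the marginal of $\nu_\kappa$.

The next lemma gives a bound which does not depend on the size of the box. Monotonicity of a density, obtained from an attractive adjoint, was used for quasi-stationary measures in \cite{ac}.

\begin{lemma}\label{mono}
The function $\pi/\nu_\kappa$ is nondecreasing on $\X_n$. Hence there is $c_0>0$, depending only on $\kappa$, $a$ and $w$, such that
\begin{equation}\label{insert}
\pi(\sigma+\delta_x)\ge c_0\,\pi(\sigma)\qquad\mbox{whenever }x\in\Lambda_n,\ \sigma(x)<K.
\end{equation}
\end{lemma}

\proof
Write $\nu=\nu_\kappa$. For an unordered pair $\{x,y\}$, let $L_{xy}$ be the sum of the two terms of \eqref{gen} which involve this pair. Define $L^*_{xy}$ likewise from the kernel $p^*(x,y)=p(y,x)w(y)/w(x)$. By \eqref{coc}, the adjoint of $L_{xy}$ in $L^2(\nu)$ is $L^*_{xy}+U_{xy}$, where
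\[
U_{xy}=(p^*-p)(x,y)\,b(\eta(x),\eta(y))+(p^*-p)(y,x)\,b(\eta(y),\eta(x)).
\]
Invariance of $\nu$ says that, for each finite $\Lambda$, the sum of $\nu[U_{xy}\,|\,\eta_\Lambda]$ over the pairs meeting $\Lambda$ is zero. Put $u_{xy}=\nu[U_{xy}\,|\,\eta(x)]$. Taking $\Lambda=\{x\}$ and then $\Lambda=\{x,y\}$, we get
\begin{equation}\label{additive}
\sum_yu_{xy}=0,\qquad U_{xy}=u_{xy}(\eta(x))+u_{yx}(\eta(y)).
\end{equation}

If $x\in\Lambda_n$ and $y\notin\Lambda_n$, let $h_{xy}$ be the density at site $y$ of $\nu_{\kappa(y)}$ with respect to $\nu$. It is proportional to $(\kappa(y)/\kappa)^{\eta(y)}$, so it is nondecreasing. If both sites are in $\Lambda_n$, let $h_{xy}=1$. The generator of the open system is
\[
Qf=\sum\nu[h_{xy}L_{xy}f\,|\,\F_n]+\gamma(P_Bf-f),
\]
where the sum is over the pairs meeting $\Lambda_n$, and $P_B$ integrates the sites of $B$ against $\nu$. Its adjoint in $L^2(\nu)$ is
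\[
Q^\dagger f=\sum\nu[L^*_{xy}(h_{xy}f)\,|\,\F_n]+f\sum\nu[h_{xy}U_{xy}\,|\,\F_n]+\gamma(P_Bf-f).
\]
By \eqref{additive}, the second sum equals $\sum_{x\in\Lambda_n,\,y\notin\Lambda_n}\nu_{\kappa(y)}(u_{yx})$, which is a constant.

Let $\mathcal C$ be the cone of nonnegative nondecreasing functions, and let $r_{xy}=p^*(x,y)+p^*(y,x)$. The operator $r_{xy}+L^*_{xy}$ preserves $\mathcal C$, because each mark acts as an order preserving map. Multiplication by $h_{xy}$ and integration of some coordinates against $\nu$ also preserve $\mathcal C$. Furthermore $\nu[h_{xy}f\,|\,\F_n]=f$ and $\sum r_{xy}<\infty$. So $r+Q^\dagger$ preserves $\mathcal C$ for a suitable constant $r$. Expanding the exponential gives $e^{tQ^\dagger}1\in\mathcal C$, and this function converges to $\pi/\nu$ as $t\to\infty$.
\qed

We now compare $\pi$ with other measures. List the transitions of the open system, keeping those of type [b] separate for different $y$, and including those of type [c] which change nothing. A transition $e$ goes from $\sigma_e$ to $\sigma'_e$ at rate $\hat q_e$. Consider a second chain, with rates $q_e=\hat q_e$ for type [a] and $q_e=0$ for type [c]. For type [b], $q_e$ may be any rate not exceeding the corresponding value of $p$. Let $\theta$ be a stationary law of this chain, and set
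\[
g=\frac\theta\pi,\qquad \Phi(s,t)=s\log\frac st-s+t,\qquad
\E_n=\sum_{e\ {\rm of\ type\ [b]}}\theta(\sigma_e)\,\Phi(q_e,\hat q_e).
\]
Here $\Phi(0,t)=t$, and $\Phi(s,t)\ge(\sqrt s-\sqrt t)^2$. Each $\hat q_e$ of type [b] is at least a constant times the corresponding value of $p$. So by {\em (A2)}, $\E_n$ is bounded by a constant depending on $\kappa_\pm$ but not on $n$ or on the second chain.

The main example is the marginal $\theta=\mu_n$ of a measure $\mu\in\I$. It is stationary for the rates obtained on replacing $\nu_{\kappa(y)}$ in [b] by $\mu(.\,|\,\eta_{\Lambda_n}=\sigma)$. We then write $\E_n(\mu)$, and note that it does not depend on $B$ or $\gamma$.

The following lemma expresses the invariance of relative entropy under time reversal. Such computations are classical in the study of invariant measures; see \cite{hs,ku}.

\begin{lemma}\label{entropy}
We have
\begin{equation}\label{bulk}
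\sum_{x,y\in\Lambda_n}p(x,y)\sum_\sigma\pi(\sigma)\,b(\sigma(x),\sigma(y))\,\Phi\big(g(\sigma),g(\sigma^{x,y})\big)\le\E_n+\gamma
\end{equation}
and
\begin{equation}\label{resample}
\gamma\sum_{\sigma'}\theta(\sigma')\,\nu_\kappa(\sigma'_B)\sum_{\sigma=\sigma'\ {\rm off}\ B}\frac{\pi(\sigma)}{\pi(\sigma')}\le\E_n+\gamma.
\end{equation}
\end{lemma}

\proof
If $\theta(\sigma_e)q_e>0$, then $\theta(\sigma'_e)>0$ by stationarity. Therefore
\begin{align*}
\pi(\sigma_e)\Phi\big(g(\sigma_e)q_e,\,g(\sigma'_e)\hat q_e\big)
={}&\theta(\sigma_e)\Phi(q_e,\hat q_e)+\theta(\sigma_e)q_e\log\frac{g(\sigma_e)}{g(\sigma'_e)}\\
&+\pi(\sigma_e)\hat q_e\big(g(\sigma'_e)-g(\sigma_e)\big),
\end{align*}
where the middle term is $0$ if $\theta(\sigma_e)q_e=0$. Sum over $e$. The second and third terms give zero, by stationarity of $\theta$ and of $\pi$. The first gives $\E_n+\gamma$. The left side is nonnegative for each $e$, and keeping only type [a], or only type [c], proves the two bounds.
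\qed

Take first $\kappa_\pm=1$ and $\gamma=0$, so that $g=\theta/\nu_1$. Then \eqref{bulk} yields
\begin{equation}\label{dirichlet}
\sum_{x,y\in\Lambda_n}p(x,y)\,{\mathcal D}_{x,y}(\theta)\le C,\qquad
{\mathcal D}_{x,y}(\theta)=\nu_1\Big[\big(\sqrt{g(\eta^{x,y})}-\sqrt{g(\eta)}\,\big)^2\Big],
\end{equation}
with $C$ independent of $n$. A move changes $\nu_1$ by a bounded factor. So ${\mathcal D}_{x,y}$ and ${\mathcal D}_{y,x}$ are comparable, and the decomposition of long moves gives
\begin{equation}\label{path}
{\mathcal D}_{x,y}(\theta)\le C_r\sum_{i<r}{\mathcal D}_{x_i,x_{i+1}}(\theta)
\end{equation}
for any self-avoiding path $x_0,\cdots,x_r$ in $\Lambda_n$ joining $x$ and $y$ in either direction. By convexity, ${\mathcal D}_{x,y}$ does not increase when we pass to a marginal on a smaller set containing $x$ and $y$.

\begin{lemma}\label{contig}
Let $\mu\in\I$ and $x\to y$. If $A_n\in\F_n$ and $\mu(A_n)\to0$, then $\mu(\eta^{x,y}\in A_n)\to0$.
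\end{lemma}

\proof
By the decomposition of long moves we may suppose that $p(x,y)>0$. Use \eqref{bulk} with $\kappa_\pm=1$, $\gamma=0$ and $\theta=\mu_n$. It bounds the $\mu$-expectation of $\Phi(1,g(\eta^{x,y})/g(\eta))$ uniformly in $n$. Now $\Phi(1,t)\to\infty$ as $t\to0$. So for $\epsilon>0$ there is $\delta>0$ such that $\mu_n(\eta^{x,y})\ge\delta\mu_n(\eta)$ outside probability $\epsilon$, for all large $n$. The map $\eta\mapsto\eta^{x,y}$ is at most two to one, whence $\mu(\eta^{x,y}\in A_n)\le\epsilon+2\mu(A_n)/\delta$.
\qed

When the reservoirs match the ends of $\mu$, the boundary term vanishes. The proof is in Section \ref{remaining}.

\begin{lemma}\label{boundary}
Let $\mu\in\I$ satisfy $\tau^z\mu\to\nu_{\lambda_\pm}$ as $z\to\pm\infty$, with $\lambda_\pm\in(0,\infty]$. For $\kappa_\pm=\min(\lambda_\pm,N)$,
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\E_n(\mu)=0.
\]
\end{lemma}

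\proof (of Theorem \ref{main})

Let $\mu\in\I_e$ and let $\lambda_\pm$ be as in Proposition \ref{shock}. If $\lambda_-=\lambda_+$, then $\mu=\nu_{\lambda_+}$ by monotonicity. If $\{\lambda_-,\lambda_+\}=\{0,\infty\}$, then $\mu$ is a profile measure. We suppose that neither holds and derive a contradiction.

Exchanging particles with holes and reflecting $\IZ$ preserves {\em (A1)--(A5)}: the new rate is $b(K-j,K-i)$, and the new weights are $a(K-i)$ and $1/w$. It replaces $\lambda_\pm$ by $1/\lambda_\mp$. So we may assume that
\[
\kappa=\min(\lambda_-,\lambda_+)\in(0,\infty).
\]

{\em Step 1: the extra particles.} Let $\mu^1\le\mu^2$ be the measures $\mu$ and $\tau\mu$, in increasing order. They are distinct and extremal, hence singular. Take a coupling $\eta\le\xi$ of them. It has finitely many discrepancies, so there are sites $x_1,\cdots,x_k$, not necessarily distinct, such that
\[
E=\{\xi=\eta+\delta_{x_1}+\cdots+\delta_{x_k}\}
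\]
has probability $\alpha>0$. Let $B=\{x_1,\cdots,x_k\}$.

{\em Step 2: a place to put them.} We choose one end of the strip. If $p$ allows a jump to the left, then $x\to y$ for all $x,y$ by {\em (A1)}, and we choose the end with parameter $\kappa$. If it does not, then $G>0$ on $(0,M)$ while $G(M)=0$. The equality of the two fluxes then gives $\lambda_+<\infty$, and we choose the right end.

In both cases the chosen end is not full, and its distant sites can be reached from $B$. Hence there is $\ell$ with the following property. Every block $I$ of $\ell$ columns, far enough towards that end, contains at least $k$ sites with $\eta(y)<K$, outside probability $\alpha/4$. On this event let $y_1,\cdots,y_k$ be the first $k$ such sites in some fixed order, and put
\[
\zeta=\eta+\delta_{y_1}+\cdots+\delta_{y_k}.
\]

{\em Step 3: the cost of the move.} By Lemma \ref{boundary} we can choose $N_n\to\infty$, with $N_n\ge\k, $ so slowly that $\E_n(\mu^1)$ and $\E_n(\mu^2)$ tend to $0$ for $\kappa_\pm=\min(\lambda_\pm,N_n)$. Let $\pi_n$ be the stationary law of the open system with these reservoirs, the set $B$, and
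\[
\gamma=\gamma_n=\E_n(\mu^1)+\E_n(\mu^2)+1/n.
\]
On $E$ the configurations $\eta$ and $\xi$ agree off $B$. So \eqref{resample}, applied to $\mu^1$, gives
\[
\Exp\Big[{\bf 1}_E\,\frac{\pi_n(\xi)}{\pi_n(\eta)}\Big]\le\frac2{\min_\sigma\nu_\kappa(\sigma_B)}.
\]
Thus there is $C_1$, independent of $n$ and $I$, such that
\begin{equation}\label{delete}
\Prob\big(E,\ \pi_n(\xi)>C_1\pi_n(\eta)\big)\le\alpha/4.
\end{equation}

Put $g_n=\mu^2_n/\pi_n$. By \eqref{bulk}, applied to $\mu^2$, the ratio $g_n(\xi^{x,y})/g_n(\xi)$ tends to $1$ in probability whenever $p(x,y)>0$. Lemma \ref{contig} extends this to any fixed finite succession of jumps. On $E$, the configuration $\zeta$ is obtained from $\xi$ by moving a particle from $x_i$ to $y_i$ for each $i$. For fixed $I$, this is one of finitely many successions of jumps. Therefore
\begin{equation}\label{move}
\Prob\big(E,\ \zeta\mbox{ is defined},\ g_n(\zeta)<g_n(\xi)/2\big)\le\alpha/4
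\end{equation}
for $n$ large, depending on $I$. Combine Step 2 with \eqref{move}, \eqref{insert} and \eqref{delete}. On an event $E_n\subset E$ of probability at least $\alpha/4$ we obtain
\begin{equation}\label{cost}
\mu^2_n(\zeta)\ge\tfrac12\,g_n(\xi)\,\pi_n(\zeta)\ge\tfrac12\,c_0^k\,g_n(\xi)\,\pi_n(\eta)\ge c_1\,\mu^2_n(\xi),
\end{equation}
where $c_1=c_0^k/(2C_1)$ does not depend on $I$.

{\em Step 4: conclusion.} Given $\epsilon>0$, singularity provides a local event $F$ with $\mu^1(F)\ge1-\epsilon$ and $\mu^2(F)\le\epsilon$. Choose $I$ beyond the sites on which $F$ depends, and then $n$ large. Let $H\subset\X_n$ be the set of values taken by $\xi_{\Lambda_n}$ on $E_n\cap\{\eta\in F\}$. Then $\mu^2_n(H)\ge\alpha/4-\epsilon$.

On $E$, the configuration $\zeta_{\Lambda_n}$ is a function of $\xi_{\Lambda_n}$. This function is at most $(\ell|W|)^k$ to one, and it maps $H$ into $F$ because $\zeta=\eta$ off $I$. Summing \eqref{cost} over $H$ yields
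\[
c_1(\alpha/4-\epsilon)\le(\ell|W|)^k\,\epsilon.
\]
None of $c_1,\alpha,\ell,k$ depends on $\epsilon$, so this is false for small $\epsilon$.
\qed

\section{Profile measures}\label{profile}

Each $\nu_\lambda$ is extremal. Indeed, almost all of its extremal components have density $\rho(\lambda)$ at both ends, and so equal $\nu_\lambda$ by Theorem \ref{main}.

\medskip
\proof (of Theorem \ref{list} (i) and (ii))

Let $\mu$ be an increasing profile measure, and let $\mu'\in\I$ have limits $\nu_{\lambda_\pm}$ at $\pm\infty$. Take an invariant coupling $\bar\mu$ of them, with $\eta$ of law $\mu$. The mean number of discrepancies in $\Lambda_n$ is constant. So $2\sum_{x,y\in\Lambda_n}\bar\mu(c_{x,y})$ equals the mean rate of change of this number due to marks with exactly one end in $\Lambda_n$. With probability tending to one, $d=\xi$ near the left end of $\Lambda_n$ and $d=K-\xi$ near the right end. By {\em (A2)} and dominated convergence,
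\begin{equation}\label{total}
2\sum_{x,y}\bar\mu(c_{x,y})=\nu_{\lambda_-}(J)+\nu_{\lambda_+}(J).
\end{equation}

Take $\mu'=\nu_\lambda$ with $0<\lambda<\infty$. Comparing densities at the two ends shows that $\eta$ and $\xi$ are a.s. not ordered. By Lemma \ref{order} and \eqref{total}, $\nu_\lambda(J)>0$. In the same way, a decreasing profile measure forces $G<0$ on $(0,M)$. This proves (i) and the first part of (ii).

Now let $\mu,\mu'$ be extremal increasing profile measures. The right side of \eqref{total} is zero, so they have an invariant coupling which is ordered in one direction. This applies also to their translates. Since $\tau^z\mu$ increases from $\nu_0$ to $\nu_\infty$, we may translate $\mu'$ so that $\mu\le\mu'\le\tau\mu$ and $\mu'\ne\tau\mu$. The expected number of discrepancies is then
\[
N(\mu')=\sum_x\big(\mu'[\eta(x)]-\mu[\eta(x)]\big)\in[0,M).
\]
The number of discrepancies is conserved, so conditioning on its value does not change the marginals. Hence $N(\mu')$ is an integer. Two such measures with the same value of $N$ are ordered and therefore equal. This proves (ii).
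\qed

For (iii), call a block $I$ of $\ell$ columns {\em mixed} if it is neither empty nor full. We need the following estimate, proved in Section \ref{remaining}.

\begin{lemma}\label{current}
Under the assumptions of Theorem \ref{list} (iii), for every sufficiently long block $I$ containing the support of $J$ there are $c,C>0$ such that, for all probability measures $\theta$ on $\{0,\cdots,K\}^I$,
\[
\theta(J)\ge c\,\theta(I\mbox{ is mixed})-C\sum_{x,y\in I}{\mathcal D}_{x,y}(\theta).
\]
\end{lemma}

\proof (of Theorem \ref{list} (iii))

Fix such an $I$, longer than the range of $p$. Below, a block is a translate of $I$. Let $\theta^n$ be a stationary law for $nM$ particles in $\Lambda_n$, with all jumps across the boundary suppressed. It satisfies \eqref{dirichlet}, and its mean current between any two adjacent columns is zero. Sum Lemma \ref{current} over the blocks in $\Lambda_n$, counting separately those within a fixed distance of the boundary. By \eqref{dirichlet} and \eqref{path},
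\begin{equation}\label{mixed}
\theta^n[\mbox{number of mixed blocks in }\Lambda_n]\le C_2.
\end{equation}

Extend configurations by $0$ outside $\Lambda_n$ and put
\[
\Theta^n=\sum_{|z|\le n}(1-|z|/n)\,\tau^z\theta^n.
\]
Let $\X'$ be $\X$ without the empty and full configurations. It is covered by the compact open sets $\{\tau^zI\mbox{ is mixed}\}$, and on each of these the mass of $\Theta^n$ is bounded by \eqref{mixed}. Let $\Theta$ be a vague limit point on $\X'$. It is shift invariant. If $f$ is local and vanishes at the empty and full configurations, then the same is true of $Lf$, and $\Theta^n(Lf)=O(1/n)$. So $\Theta(Lf)=0$.

Let $\B$ be the union of the sets $\B_k$ and of their mirror images. We claim that $\Theta(\B)>0$. With $\theta^n$-probability at least $1/2$ there are at most $2C_2$ mixed blocks, and we condition on this event. The box is about half filled. So it contains an empty stretch and a full stretch, each of length at least $c'n$ for a fixed $c'>0$. Let $z_1<\cdots<z_m$, with $1\le m\le2C_2$, be the positions of the mixed blocks between these stretches. For large $n$, each has weight at least $c'/2$ in $\Theta^n$.

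Along a further subsequence, the number $m$, the configurations $\tau^{z_i}\eta$ and the gaps $z_{i+1}-z_i\in\IN\cup\{\infty\}$ converge jointly in law. The infinite gaps divide the indices into clusters. The limit configuration seen from a cluster is empty or full far to its left, and empty or full far to its right. The state to the right of one cluster is the state to the left of the next. The first and last states differ, so at least one of the limit configurations belongs to $\B$. Their laws are bounded by a multiple of $\Theta$, and the claim follows.

Given $\zeta\in\B$, use $\Theta(Lf)=0$ with $f={\bf 1}\{\eta=\zeta\mbox{ on }\Lambda_r\}$, and let $r\to\infty$. The functions $Lf$ are uniformly bounded and supported in a fixed compact subset of $\X'$. We obtain the balance equations
\begin{equation}\label{balance}
\sum_{\zeta'}\Theta(\zeta')\,q(\zeta',\zeta)=\Theta(\zeta)\sum_{\zeta'}q(\zeta,\zeta'),
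\end{equation}
where $q$ denotes the jump rates of the process on $\B$. The translates of $\B_k$ are disjoint, so by shift invariance
\[
\sum_{\zeta\in\B_k}\Theta(\zeta)\,\#\{\mbox{mixed blocks of }\zeta\}\le\Theta(I\mbox{ is mixed})<\infty,
\]
and likewise for the mirror images. Each $\zeta\in\B$ has a mixed block, and its total jump rate is at most a constant times the number of such blocks. Thus, on some $\B_k$ or mirror image, $\Theta$ has finite positive mass and finite total jump rate. By \eqref{balance} its normalization there is invariant. Part (ii) excludes the mirror images, so we have an invariant probability measure $\beta$ on some $\B_k$.

Let $\zeta^0$ be an atom of $\beta$, and let $\zeta\in\B_{k'}$ for an arbitrary $k'$. For large $z$ we have $\tau^{-z}\zeta^0\le\zeta\le\tau^z\zeta^0$. The laws of the processes started from $\tau^{\pm z}\zeta^0$ are bounded at all times by multiples of $\tau^{\pm z}\beta$. By attractiveness, the laws of the process started from $\zeta$ are tight in the discrete space $\B_{k'}$. Time averaging gives an invariant probability measure on $\B_{k'}$, and hence an extremal one. We have found $M$ extremal profile measures which are not translates of one another. By (ii) there are no others up to translation, which gives both uniqueness on each $\B_{k'}$ and \eqref{full}.
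\qed

\section{Remaining lemmas}\label{remaining}

\proof (of Lemma \ref{boundary})

We first show that, for each $y$ with $\bar y\ge1$ and each $i$,
\begin{equation}\label{cond}
\mu\big(\eta(\tau^ny)=i\,\big|\,\F_n\big)\longrightarrow\nu_{\lambda_+}(\eta(y)=i)\qquad\mbox{in }L^1(\mu).
\end{equation}
This is clear if $\lambda_+=\infty$, so suppose that $\lambda_+<\infty$. Let ${\mathcal D}_{x,x'}$ be the increasing limit of ${\mathcal D}_{x,x'}(\mu_n)$. By \eqref{dirichlet}, $\sum p(x,x'){\mathcal D}_{x,x'}<\infty$. Then \eqref{path} and {\em (A1)} give
\begin{equation}\label{vanish}
{\mathcal D}_{\tau^nx,\tau^nx'}\to0\qquad\mbox{for all }x\ne x'.
\end{equation}

Let $A_n\in\F_n$ be arbitrary events. Consider the law of $(\eta(\tau^nx):\bar x\ge1)$ under the measure $\mu(.\cap A_n)$, and let $\theta$ be a limit point. Then $\theta$ has a density at most $1$ with respect to $\nu_{\lambda_+}$. Moves between two sites outside $\Lambda_n$ do not affect $A_n$. So, by \eqref{vanish} and the Cauchy--Schwarz inequality, the density with respect to $\nu_1$ of any finite marginal of $\theta$ depends only on the number of particles.

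Hence $\theta$ is invariant under finite permutations of columns. By the Hewitt--Savage law it is a multiple of $\nu_{\lambda_+}$. It follows that
\[
\mu\big(A_n,\ \eta(\tau^ny)=i\big)-\mu(A_n)\,\nu_{\lambda_+}(\eta(y)=i)\to0
\]
for every choice of the $A_n$, which is \eqref{cond}. The same argument works at the left end.

Index the transitions of type [b] by the position of $(x,y)$ relative to the end of $\Lambda_n$ which they cross. For fixed $N$, the corresponding term of $\E_n(\mu)$ is at most a constant times $p(x,y)+p(y,x)$, and these bounds are summable. By \eqref{cond} and dominated convergence, we may replace $\mu(.\,|\,\F_n)$ by $\nu_{\lambda_\pm}$ in the rates $q_e$ as $n\to\infty$. At an end with $\lambda_\pm\le N$ the resulting terms are zero. At an end with $\lambda_\pm=\infty$ their sum is at most
\[
m_1\max_i\Big\{\nu_N[b(i,\eta(y))]+\Phi\big(b(K,i),\,\nu_N[b(\eta(y),i)]\big)\Big\},
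\]
the maximum being taken also over the lane of $y$. This tends to $0$ as $N\to\infty$.
\qed

\proof (of Lemma \ref{current})

Let $S$ be a fixed block containing the support of $J$, and write $N_S,N_I$ for the numbers of particles in $S$ and $I$. We claim that, for $\ell$ large,
\begin{equation}\label{canon}
\nu_1[J\,|\,N_I=k]>0\qquad\mbox{for all }0<k<M\ell.
\end{equation}
It suffices to check this along sequences with $\ell\to\infty$ and $k/\ell\to\rho\in[0,M]$. If $0<\rho<M$, the conditioned measures converge locally to the $\nu_\lambda$ of density $\rho$ (equivalence of ensembles, \cite[Appendix 2]{kl}). The left side of \eqref{canon} then tends to $G(\rho)>0$.

Suppose that $\rho=0$, and put $J_1=\nu_1[J\,|\,N_S=1]$. Since $J=0$ when $N_S=0$, we have $\nu_\lambda(J)=J_1\,\nu_\lambda(N_S=1)+O(\lambda^2)$ as $\lambda\to0$. Our hypothesis on $G$ thus gives $J_1>0$. For large $\ell$, a particle of $S$ can be moved to any of at least $\ell/2$ empty sites of $I\setminus S$. Such a move changes $\nu_1$ by a bounded factor, and each configuration arises from at most $k|S|$ moves. So
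\[
\nu_1(N_S=r+1\,|\,N_I=k)\le C\,\frac k\ell\,\nu_1(N_S=r\,|\,N_I=k).
\]
The event $N_S\ge2$ is therefore negligible compared with $N_S=1$, and \eqref{canon} follows. For $\rho=M$ we argue in the same way with holes.

Now fix $0<k<M\ell$ and consider functions $h$ supported on $\{N_I=k\}$. The nonnegative quadratic form $\sum_{x,y\in I}\nu_1[(h(\eta^{x,y})-h(\eta))^2]$ vanishes only if $h$ is constant on this set. For such $h\ne0$, the form $\nu_1[Jh^2]$ is positive by \eqref{canon}. The space is finite dimensional, so the second form plus a large multiple of the first is at least $c\,\nu_1[h^2]$ for some $c>0$. Apply this to the restrictions of $\sqrt{\theta/\nu_1}$ and sum over $k$, recalling that $J=0$ when $I$ is not mixed.
\qed

\begin{thebibliography}{99}
\bibitem{abbs} Amir, G., Bahadoran, C., Busani, O., Saada, E. Invariant measures for multilane exclusion process. arXiv:2105.12974 (2021).
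\bibitem{ac} Asselah, A., Castell, F. Existence of quasi-stationary measures for asymmetric attractive particle systems on $\IZ^d$. {\em Ann. Appl. Probab.} {\bf 13} (2003).
\bibitem{bb} Bal\'azs, M., Bowen, R. Product blocking measures and a particle system proof of the Jacobi triple product. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 54} (2018).
\bibitem{bl} Bramson, M., Liggett, T.M. Exclusion processes in higher dimensions: stationary measures and convergence. {\em Ann. Probab.} {\bf 33} (2005).
\bibitem{blm} Bramson, M., Liggett, T.M., Mountford, T. Characterization of stationary measures for one-dimensional exclusion processes. {\em Ann. Probab.} {\bf 30} (2002), 1539--1575.
\bibitem{bm} Bramson, M., Mountford, T. Stationary blocking measures for one-dimensional nonzero mean exclusion processes. {\em Ann. Probab.} {\bf 30} (2002), 1082--1130.
\bibitem{coc} Cocozza-Thivent, C. Processus des misanthropes. {\em Z. Wahrsch. Verw. Gebiete} {\bf 70} (1985), 509--523.
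\bibitem{ff} Ferrari, P.A., Fontes, L.R.G. Shock fluctuations in the asymmetric simple exclusion process. {\em Probab. Theory Related Fields} {\bf 99} (1994).
\bibitem{fls} Ferrari, P.A., Lebowitz, J.L., Speer, E. Blocking measures for asymmetric exclusion processes via coupling. {\em Bernoulli} {\bf 7} (2001).
\bibitem{hs} Holley, R., Stroock, D. In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state. {\em Comm. Math. Phys.} {\bf 55} (1977).
\bibitem{kl} Kipnis, C., Landim, C. {\em Scaling Limits of Interacting Particle Systems.} Springer, 1999.
\bibitem{ku} K\"unsch, H. Time reversal and stationary Gibbs measures. {\em Stochastic Process. Appl.} {\bf 17} (1984).
\bibitem{lig76} Liggett, T.M. Coupling the simple exclusion process. {\em Ann. Probab.} {\bf 4} (1976).
\bibitem{lig} Liggett, T.M. {\em Interacting Particle Systems.} Springer, 1985.
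\bibitem{mrs} Mountford, T.S., Ravishankar, K., Saada, E. Macroscopic stability for nonfinite range kernels. arXiv:0903.0498 (2009).
\end{thebibliography}
\end{document}
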